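\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\subspaces}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\sdist}{\mathrm{d}_{\mathrm{S}}}
\newcommand{\smax}{\mathrm{A}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\fun}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\PG}{PG}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Mixed-Dimension Subspace Codes]{The Asymptotic Size of Optimal
  Mixed-Dimension Subspace Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 94B65, 05B25, 51E20; Secondary 05E30, 51E23}
\keywords{Galois geometry, network coding, subspace code, packing bound}

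\begin{document}

\begin{abstract}
  Let $\smax_q(v,d)$ be the largest size of a code in $\PG(v-1,\F_q)$
  with minimum subspace distance $d\geq 3$. We prove that
  $\smax_q(v,d)$ equals
  $\kappa\,q^{\lceil v/2\rceil(\lfloor v/2\rfloor-\lceil d/2\rceil+1)}$
  up to a relative error of at most $9q^{-d/2}$, where $\kappa=2$ if
  $vd$ is odd and $\kappa=1$ otherwise. A formula with the same error
  is obtained for every prescribed set of codeword dimensions, apart
  from trivial cases and finitely many exceptions for each $d$. For
  even $d$ we show that a mixed-dimension code exceeds the packing
  bound for constant-dimension codes by a factor of at most
  $1+6q^{-d}$. If $v$ is even as well, we extend the upper bound
  behind the known formula for $\smax_q(v,2)$ to all even distances
  and characterize the case of equality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

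Let $V$ be a vector space of dimension $v$ over the finite field
$\F_q$. Its subspaces form the projective geometry
$\PG(V)\cong\PG(v-1,\F_q)$. We write $\subspaces{V}{k}$ for the
\emph{layer} of $k$-dimensional subspaces, $\gauss{v}{k}$ for its
cardinality, and $[n]=(q^n-1)/(q-1)$. The distance in the Hasse
diagram of $\PG(V)$ is the \emph{subspace distance}
\begin{equation*}
  \sdist(X,Y)=\dim(X)+\dim(Y)-2\dim(X\cap Y).
\end{equation*}
A set $\code$ of subspaces of $V$ is called a \emph{subspace code} of
packet length $v$. Koetter, Kschischang and Silva \cite{KK08,SKK08}
showed that such codes correct errors in random linear network coding,
with the minimum distance $\sdist(\code)$ in its customary role.

For $T\subseteq[0,v]=\{0,1,\dots,v\}$ let $\smax_q(v,d;T)$ be the
largest size of a code with $\sdist(\code)\geq d$ whose codewords have
their dimensions in $T$. The abbreviations $\smax_q(v,d;k)$ and
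$\smax_q(v,d)$ refer to $T=\{k\}$ and $T=[0,v]$. Honold, Kiermaier
and Kurz \cite{HKK16} call the evaluation of $\smax_q(v,d)$ the
\emph{Main Problem of Subspace Coding}, and they extend it to
arbitrary $T$. They solve the main problem for $d\geq v-1$, come
within one codeword of a solution for $d=v-2$ and odd $v$, and give an
account of the case $d=2$, which goes back to Ahlswede and Aydinian
\cite{AA09} and to a theorem of Kleitman \cite{Kl75}.

Less is known between these extremes. Gadouleau and Yan \cite{GY10}
determined the asymptotic rate of optimal codes. Upper bounds have
been obtained from sphere packing \cite{EV11}, from Johnson type
arguments \cite{HKK19} and from semidefinite programming
\cite{BPV13,HI20}. Most of them require the solution of an
optimization problem for each parameter set. In the
constant-dimension case, on the other hand, lifted MRD codes are known
to be asymptotically optimal as soon as $q$ or $d$ tends to infinity
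\cite{ES13}.

Our first aim is a result of the same precision in the mixed-dimension
case. For $3\leq d\leq v$ and $\delta=\lceil d/2\rceil$ it reads
\begin{equation}\label{eq:main}
  1\leq\frac{\smax_q(v,d)}
  {\kappa\,q^{\lceil v/2\rceil(\lfloor v/2\rfloor-\delta+1)}}
  \leq 1+9q^{-\delta},\qquad
  \kappa=\begin{cases}2&\text{if $vd$ is odd},\\
    1&\text{otherwise},\end{cases}
\end{equation}
and Theorem~\ref{thm:main} gives the corresponding formula for general
$T$. The point is to decide when two complementary layers
$\subspaces{V}{k}$, $\subspaces{V}{v-k}$ can carry almost optimal
codes at the same time. This is an asymptotic version, for all $v$,
$d$ and $k$, of the doubling problem in \cite[Question~1]{HKK16}. If
$v$ is even or $d$ is odd, \eqref{eq:main} can be assembled from known
bounds and the shortening construction of Etzion and Silberstein
\cite{ES09}. The new ingredients are a doubling construction for
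arbitrary complementary layers and a parity obstruction to doubling.
The latter had been observed for $d=v-1$ and for $(q,v,d)=(2,7,4)$
\cite[Th.~3.2, Lemma~4.2]{HKK16}, and it is visible in the numerical
results of \cite{HI20}.

Our second aim is to show that for even $d$ the use of several
dimensions gains very little. The upper bound in
\cite[Th.~2.5]{HKK16} is a sum over essentially all layers, whereas
the lower bound there uses only every $d$-th layer. We prove that for
even $v$ and $d$ the packing bounds of every $d$-th layer already add
up to an upper bound (Theorem~\ref{thm:even}). For odd $v$ we obtain
the packing bound of a single middle layer, up to a factor
$1+\mathrm{O}(q^{-d})$ (Theorem~\ref{thm:odd}).

These results do not solve the main problem exactly. In particular,
the exact form of the doubling problem stays open. Moreover, if both
$q$ and $d$ are fixed then \eqref{eq:main} leaves a constant factor
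undetermined, as do the known bounds for
$\smax_q(v,d;\lfloor v/2\rfloor)$; cf.\ \cite{BE12,HK17}.

Section~\ref{sec:prelim} contains estimates for single layers and the
harmonic analysis we need. In Section~\ref{sec:general} we treat the
doubling problem and derive the asymptotic formula.
Section~\ref{sec:even} is devoted to even distances.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\code$ is a code in $\PG(V)$ with $\sdist(\code)\geq d$,
and we put
\begin{equation*}
  \delta=\lceil d/2\rceil,\qquad m=\lfloor v/2\rfloor,\qquad
  \code_k=\code\cap\subspaces{V}{k},\qquad M_k=\#\code_k.
\end{equation*}
The words ``by duality'' refer to the isometry $X\mapsto X^\perp$,
which interchanges the layers $k$ and $v-k$. We will often use
$\prod_{i\geq1}(1-q^{-i})>1/4$ and its consequence
\begin{equation}\label{eq:gauss}
  q^{k(n-k)}\leq\gauss{n}{k}<4q^{k(n-k)}.
\end{equation}

\subsection{Bounds for a Single Layer}\label{ssec:layer}

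For $\delta\leq k\leq v/2$ put $t=k-\delta+1$ and
\begin{equation*}
  L_k=q^{(v-k)t},\qquad
  P_k=\frac{\gauss{v}{t}}{\gauss{k}{t}}
  =\frac{[v][v-1]\dotsm[v-k+\delta]}{[k][k-1]\dotsm[\delta]}.
\end{equation*}
Further let $P_k=1$ for $k<\delta$, $k\leq v/2$, and let
$P_{v-k}=P_k$. Two distinct $k$-dimensional subspaces have distance at
least $d$ precisely when they share no $t$-dimensional subspace. This
gives the \emph{packing bound} $\smax_q(v,d;k)\leq P_k$, which for
$\delta\leq k\leq v/2$ is attained exactly by the $q$-Steiner systems
$S_q(t,k,v)$. The number $L_k$ is the size of a lifted Gabidulin code
\cite{SKK08}. The following estimates are standard; cf.\ \cite{ES13}
and \cite[Lemma~2.4]{HKK16}.

\begin{lemma}\label{lma:layer}
  Let $2\leq\delta\leq k\leq v/2$.
  \begin{enumerate}[(i)]
  \item\label{layer:gap}
    $L_k\leq\smax_q(v,d;k)\leq P_k\leq(1+4q^{-\delta})L_k$.
  \item\label{layer:ratio}
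    $P_{k-1}/P_k=[k]/[v-k+\delta]<q^{-(v-2k+\delta)}$. This holds for
    $\delta=1$ as well.
  \item\label{layer:tail}
    $\sum_{l<k}M_l\leq\frac{16}{15}\,q^{-(v-2k+\delta)}P_k$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since $q^{-\delta}\leq1/4$, we have
  $P_k/L_k\leq\prod_{i\geq\delta}(1-q^{-i})^{-1}
  \leq(1-2q^{-\delta})^{-1}\leq1+4q^{-\delta}$. This proves
  \eqref{layer:gap}, and \eqref{layer:ratio} is read off from the
  definition. At most one codeword has dimension less than $\delta$,
  so that $\sum_{l<k}M_l\leq P_{k-1}+P_{k-2}+\dots+P_{\delta-1}$. By
  \eqref{layer:ratio}, each term of this sum after the first is at
  most $q^{-\delta-2}\leq1/16$ times the preceding one. Hence
  \eqref{layer:tail} follows.
\end{proof}

\subsection{Averaging Operators on the Subspace Lattice}
\label{ssec:harmonic}

Let $\fun_s$ be the space of real functions on $\subspaces{V}{s}$. We
denote the mean value of $f\in\fun_s$ by $\overline{f}$ and use the
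inner product $\langle f,g\rangle=\overline{fg}$. Define
$U\colon\fun_s\to\fun_{s+1}$ and $D\colon\fun_{s+1}\to\fun_s$ by
letting $(Uf)(X)$, respectively $(Df)(X)$, be the average of $f$ over
the subspaces incident with $X$. These operators are adjoint to each
other, and they preserve mean values. We need their well-known
spectral decomposition; see \cite{De76} or
\cite[Sect.~9.3]{BCN89}.\footnote{On $\fun_s$ the operator
  $[s+1][v-s]DU-[v-s]I$ is the adjacency operator of the Grassmann
  graph, whose eigenvalues are $q^{l+1}[s-l][v-s-l]-[l]$. This gives
  \eqref{eq:mu}.}

\begin{lemma}\label{lma:harmonic}
  There are orthogonal decompositions
  $\fun_s=\bigoplus_{l\geq0}\fun_{s,l}$ with the following
  properties. The space $\fun_{s,0}$ consists of the constants. The
  dimension of $\fun_{s,l}$ is $\gauss{v}{l}-\gauss{v}{l-1}$ if
  $l\leq\min\{s,v-s\}$ and zero otherwise. The operators $U$ and $D$
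  preserve the index $l$. Both $DU$ on $\fun_{s,l}$ and $UD$ on
  $\fun_{s+1,l}$ act as multiplication by
  \begin{equation}\label{eq:mu}
    \mu_s(l)=q^l\,\frac{[s+1-l][v-s-l]}{[s+1][v-s]}
    =1-\frac{[l][v+1-l]}{[s+1][v-s]}.
  \end{equation}
\end{lemma}

We write $f_l$ for the component of $f$ with index $l$. Passing
between the layers $s$ and $s+1$, in either direction, thus multiplies
$\norm{f_l}^2$ by $\mu_s(l)$. From \eqref{eq:mu} we get
\begin{equation}\label{eq:mu-upper}
  \mu_s(l)=\mu_{v-1-s}(l)\quad\text{and}\quad0\leq\mu_s(l)\leq q^{-l}
  \qquad\bigl(l\leq\min\{s+1,v-s\}\bigr).
\end{equation}
Moreover $\mu_s(l)\geq q^{-l}(1-q^{-(s+1-l)})(1-q^{-(v-s-l)})$. For
$s<k\leq v/2$ the exponents $s+1-l$ and $v-s-l$ are all distinct, and
therefore
\begin{equation}\label{eq:mu-lower}
  \prod_{s=a}^{k-1}\mu_s(l)\geq q^{-l(k-a)}\prod_{b>a-l}(1-q^{-b})
  \qquad(l\leq a\leq k\leq v/2).
\end{equation}

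The minimum distance enters through the following observation. Let
$f$ be a multiple of the characteristic function of $\code_k$ and
$k-\delta+1\leq a\leq k$. An $a$-dimensional subspace lies in at most
one member of $\code_k$. Hence $D^{k-a}f$ is constant on the set of
subspaces that lie in such a member and vanishes elsewhere. This set
has density $M_k\gauss{k}{a}/\gauss{v}{a}$ in $\subspaces{V}{a}$. The
dual statement holds for $U$.

\section{Asymptotic Results for General Parameter Sets}
\label{sec:general}

Given a nonempty set $T\subseteq[0,v]$, let $k$ be the largest of the
numbers $\min\{l,v-l\}$, $l\in T$. If $k<\delta$ then
$\smax_q(v,d;T)\leq2$, and we disregard this trivial case. The layers
$k$ and $v-k$ are separated by the \emph{gap} $j=v-2k$. We call the
gap \emph{obstructed} if $d$ is even, $j$ is odd and $j<d$.

\begin{theorem}\label{thm:main}
  Let $d\geq3$ and $k\geq\delta$. Put $\kappa=2$ if
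  $\{k,v-k\}\subseteq T$ and the gap $j$ is positive and not
  obstructed. Put $\kappa=1$ otherwise. If $\{k,v-k\}\subseteq T$ and
  $j\geq3$ is obstructed, assume in addition that $k\geq2d^2$. Then,
  for every prime power $q$,
  \begin{equation*}
    1-q^{-v/2}\leq\frac{\smax_q(v,d;T)}{\kappa\,q^{(v-k)(k-\delta+1)}}
    \leq1+9q^{-\delta}.
  \end{equation*}
  The lower bound can be replaced by $1$ if $\kappa=1$ or $v$ is odd.
\end{theorem}

For a given $d$ the additional assumption excludes only finitely many
pairs $(v,T)$, and it is void for $T=[0,v]$. Thus \eqref{eq:main} is a
special case.\footnote{If $d=v$ is odd then $k<\delta$, but
  \eqref{eq:main} holds because $\smax_q(v,v)=2$.} We prove the
theorem in Section~\ref{ssec:proof}, after settling the two sides of
the doubling problem.

\subsection{Doubling Lifted Gabidulin Codes}\label{ssec:doubling}

We realize $V$ both as a subspace and as a quotient of the ambient
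space of a square Gabidulin code. Sections of the codewords then
provide one layer, and their images provide the other. The two
realizations are linked by a map whose symbolic degree is only about
half the dimension of its kernel, which keeps the cross-distances
large. For $j=1$ the following bound is also obtained by shortening
\cite{ES09}; cf.\ \cite[Sect.~2.3, 2.4]{HKK16}.

\begin{theorem}\label{thm:doubling}
  Let $\delta\leq k<v/2$.
  \begin{enumerate}[(i)]
  \item If $v$ is odd then $\smax_q(v,2\delta-1;\{k,v-k\})\geq2L_k$.
  \item If $v$ is even then
    $\smax_q(v,2\delta;\{k,v-k\})\geq(2-q^{-v/2})L_k$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Put $n=v-k$, $j=v-2k$, $e=\lceil j/2\rceil$, $t=k-\delta+1$ and
  $K=\F_{q^n}$. Choose an $e$-dimensional $\F_q$-subspace $N$ of $K$
  and let $p(x)=\prod_{a\in N}(x-a)$. This is a linearized polynomial
  of symbolic degree $e$, and $K/p(K)$ has dimension $e$. For even $j$
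  let $h=0$. For odd $j$ let $h$ be a linearized polynomial of
  symbolic degree less than $e$ that induces a map $N\to K/p(K)$ of
  rank one.\footnote{Every $\F_q$-linear map $N\to K$ is represented
    by a linearized polynomial of symbolic degree less than $e$.} In
  both cases the kernel of
  \begin{equation*}
    \phi\colon K^2\to K^2,\qquad
    (x,y)\mapsto\bigl(p(x),\,p(y)+h(x)\bigr)
  \end{equation*}
  has dimension $j$. Hence $V=\phi(K^2)$ has dimension $2n-j=v$.

  Let $f$ and $g$ run through the $q^{nt}=L_k$ linearized polynomials
  over $K$ of symbolic degree less than $t$, and let
  $\Gamma_f=\bigl\{(x,f(x));x\in K\bigr\}$. Since
  $\dim(\Gamma_f\cap V)\geq n-j=k$, we can choose subspaces
  \begin{equation*}
    X_f\subseteq\Gamma_f\cap V,\quad\dim(X_f)=k,\qquad\qquad
    \phi(\Gamma_g)\subseteq Y_g\subseteq V,\quad\dim(Y_g)=n.
  \end{equation*}
  Two distinct graphs meet in dimension at most $t-1$, so their sum
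  has codimension at most $t-1$ in $K^2$. The first fact gives
  $\sdist(X_f,X_{f'})\geq2\delta$ for $f\neq f'$. By the second,
  $Y_g+Y_{g'}$ has codimension at most $t-1$ in $V$, and so
  $\sdist(Y_g,Y_{g'})\geq2(v-t+1-n)=2\delta$ for $g\neq g'$.

  For the cross-distances consider $u=p\circ g+h-f\circ p$, which has
  symbolic degree at most $t-1+e$. Its kernel in $K$ is the preimage
  of $\Gamma_f$ under $x\mapsto\phi\bigl(x,g(x)\bigr)$. Consequently
  \begin{equation*}
    \dim(\ker u)=\dim\bigl(\Gamma_f\cap\phi(\Gamma_g)\bigr)
    +n-\dim\phi(\Gamma_g)\geq\dim(X_f\cap Y_g).
  \end{equation*}
  If $u\neq0$, it follows that
  \begin{equation*}
    \sdist(X_f,Y_g)\geq v-2(t-1+e)=2\delta+j-2e.
  \end{equation*}
  This is $2\delta-1$ for odd $j$ and $2\delta$ for even $j$.

  If $j$ is odd then $u$ and $h$ induce the same nonzero map
  $N\to K/p(K)$. Thus $u\neq0$ for all $f,g$, and we keep all
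  subspaces $X_f$ and $Y_g$. If $j$ is even, fix a nonzero $x_0\in N$
  and discard those $Y_g$ for which $g(x_0)\in N$. Their proportion is
  $q^{e-n}=q^{-v/2}$. For the remaining $g$ and every $f$ we have
  $u(x_0)=p\bigl(g(x_0)\bigr)\neq0$.
\end{proof}

\subsection{A Parity Obstruction to Doubling}\label{ssec:obstruction}

For odd $v$ all distances between complementary layers are odd. We now
show that raising them from $2\delta-1$ to $2\delta+1$ costs half of
the codewords. The argument refines the eigenvalue bound for two sets
with no edge between them \cite{Ha95}, by using the minimum distance
inside each of the two sets.

\begin{theorem}\label{thm:obstruction}
  Let $d=2\delta$, $2\leq\delta\leq k$ and $v=2k+2i+1$ with
  $0\leq i<\delta$. Put $\eta=M_k/P_k$ and $\eta'=M_{v-k}/P_k$.
  \begin{enumerate}[(i)]
  \item\label{obs:middle} If $i=0$ then
    $\eta+\eta'+(q-1)\eta\eta'\leq1$.
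  \item\label{obs:general} If $k\geq2d^2$ then
    $\eta+\eta'\leq1+q^{-\delta}/8$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We have $\eta,\eta'\leq1$ and may assume $\eta\eta'>0$. Let $f$ and
  $g$ be the characteristic functions of $\code_k$ and $\code_{v-k}$,
  scaled to mean value $1$. Put $t=k-\delta+1$ and
  $\pi(l)=\prod_{s=t}^{k-1}\mu_s(l)$. By the observation at the end of
  Section~\ref{ssec:harmonic}, $\norm{D^{\delta-1}f}^2=1/\eta$ and
  $\norm{U^{\delta-1}g}^2=1/\eta'$. In view of the symmetry in
  \eqref{eq:mu-upper} this says
  \begin{equation*}
    \sum_{l=1}^t\pi(l)\norm{f_l}^2=\frac{1-\eta}{\eta},\qquad
    \sum_{l=1}^t\pi(l)\norm{g_l}^2=\frac{1-\eta'}{\eta'}.
  \end{equation*}
  The Cauchy--Schwarz inequality then gives
  \begin{equation}\label{eq:low}
    \sum_{l=1}^t\pi(l)\norm{f_l}\norm{g_l}
    \leq\sqrt{\frac{(1-\eta)(1-\eta')}{\eta\eta'}}.
  \end{equation}

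  Members of $\code_k$ and $\code_{v-k}$ with a common subspace of
  dimension $t+i$ would have distance at most $v-2(t+i)=d-1$. Hence
  $D^{\delta-1-i}f$ and $D^{\delta+i}g$ are functions in $\fun_{t+i}$
  with disjoint supports. Their constant components contribute $1$ to
  an inner product which is zero, and therefore
  \begin{equation}\label{eq:cross}
    1\leq\sum_{l=1}^{t+i}\lambda(l)\norm{f_l}\norm{g_l},
    \qquad\text{where}\quad
    \lambda(l)^2=\prod_{s=t+i}^{k-1}\mu_s(l)\prod_{s=t+i}^{v-k-1}\mu_s(l).
  \end{equation}

  \eqref{obs:middle} Here
  $\lambda(l)=\pi(l)\sqrt{\mu_k(l)}\leq\pi(l)/\sqrt{q}$ for $l\geq1$.
  Thus \eqref{eq:low} and \eqref{eq:cross} yield
  $q\eta\eta'\leq(1-\eta)(1-\eta')$, which is the assertion.

  \eqref{obs:general} By \eqref{eq:mu-upper} we have
  $\lambda(l)\leq q^{-l(\delta-1/2)}$. First let $1\leq l\leq t$. Then
  \begin{equation*}
    q^{-l/2}\leq\prod_{b>t-l}(1-q^{-b}).
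  \end{equation*}
  Indeed, for $l\geq4$ the left-hand side is at most $1/4$, and for
  $l\leq3$ the right-hand side is at least $1-2^{3-t}\geq3/4$.
  Together with \eqref{eq:mu-lower} this shows
  $\lambda(l)\leq\pi(l)$.

  Next let $l=t+a$ with $1\leq a\leq i$. The support of $D^{k-l}f$ has
  density
  \begin{equation*}
    \eta\prod_{b=t}^{l-1}\frac{[k-b]}{[v-b]}
    \geq\frac{\eta}{4}\,q^{-a(v-k)},
  \end{equation*}
  and $\norm{D^{k-l}f}^2$ is the reciprocal of this density. On the
  other hand, \eqref{eq:mu-lower} gives
  $\norm{D^{k-l}f}^2\geq\frac14q^{-l(k-l)}\norm{f_l}^2$. Hence
  $\eta\norm{f_l}^2\leq16q^{a(v-k)+l(k-l)}$, and dually for
  $\eta'\norm{g_l}^2$. Using $k-l=\delta-1-a$ and $v-k=t+\delta+2i$,
  we obtain
  \begin{equation*}
    \sqrt{\eta\eta'}\,\lambda(l)\norm{f_l}\norm{g_l}
    \leq16q^{a(\delta+2i-a)-l/2}\leq16q^{-2\delta^2-\delta}.
  \end{equation*}
  The last step holds because
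  $a(\delta+2i-a)\leq(\delta-1)(2\delta-1)$ and
  $l\geq8\delta^2-\delta$. There are fewer than $\delta$ such terms,
  and $16\delta q^{-2\delta^2}\leq1/8$. So \eqref{eq:low} and
  \eqref{eq:cross} imply
  \begin{equation*}
    \sqrt{\eta\eta'}-\sqrt{(1-\eta)(1-\eta')}\leq q^{-\delta}/8.
  \end{equation*}
  Multiplication by $\sqrt{\eta\eta'}+\sqrt{(1-\eta)(1-\eta')}\leq1$
  turns the left-hand side into $\eta+\eta'-1$.
\end{proof}

\subsection{The Asymptotic Formula}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $\kappa=1$, the lower bound comes from a lifted Gabidulin code or
  its dual. If $\kappa=2$ and $j\geq d$, we take the union of these
  two codes. In the remaining cases with $\kappa=2$, either $v$ is
  even or $d$ is odd, and Theorem~\ref{thm:doubling} applies.

  For the upper bound put $x=q^{-\delta}\leq1/4$. The packing bound
  and Theorem~\ref{thm:obstruction} show that at most
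  $(\kappa+x/8)P_k$ codewords have dimension $k$ or $v-k$. By
  Lemma~\ref{lma:layer}\eqref{layer:tail} and duality there are at
  most $\frac{32}{15}xP_k$ further codewords. Since
  $\frac18+\frac{32}{15}<\frac52$,
  Lemma~\ref{lma:layer}\eqref{layer:gap} gives
  \begin{equation*}
    \#\code\leq\kappa\left(1+\tfrac52x\right)(1+4x)L_k
    \leq\kappa(1+9x)L_k.\qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  The proof also describes the dimension distribution of an optimal
  code for $T=[0,v]$, up to a proportion $\mathrm{O}(q^{-\delta})$ of
  the codewords. If $vd$ is odd, the codewords are divided equally
  between the two middle layers. In all other cases they lie in a
  single middle layer. For odd $v$ and even $d$ this is due to the
  product term in Theorem~\ref{thm:obstruction}\eqref{obs:middle}:
  from $\eta+\eta'=1-\mathrm{O}(q^{-\delta})$ we get
  $\eta\eta'=\mathrm{O}(q^{-\delta})$.
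\end{remark}

\begin{remark}\label{rmk:exception}
  The additional assumption in Theorem~\ref{thm:main} cannot simply be
  dropped. Take $(v,d)=(11,6)$ and $T=\{3,8\}$, so that the gap $j=5$
  is obstructed. The only condition between the two layers is
  non-incidence. Fix $q^8$ mutually disjoint planes, and apply a
  random linear automorphism to the dual code. Each of the resulting
  $8$-dimensional subspaces contains on average
  $q^8\gauss{8}{3}/\gauss{11}{3}\leq1/q$ of the planes. Deleting those
  that contain one gives $\smax_q(11,6;\{3,8\})\geq(2-1/q)q^8$.
\end{remark}

\begin{question}
  For obstructed gaps $j\geq3$, Theorem~\ref{thm:obstruction} and
  Remark~\ref{rmk:exception} show that the ratio
  $\smax_q(v,d;\{k,v-k\})/L_k$ can tend to $1$ as well as to $2$ for
  $q\to\infty$. Where in the range $k<2d^2$ does the change take
  place, and do intermediate limits occur?
\end{question}

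\section{Bounds for Even Subspace Distance}\label{sec:even}

From now on $d=2\delta\leq v$. The error term in \eqref{eq:main} has
two sources, the difference between $L_m$ and $P_m$ and the codewords
outside the middle of the lattice. We show that for even $d$ the
second source almost disappears. Theorems~\ref{thm:even}
and~\ref{thm:odd} together give
\begin{equation}\label{eq:uniform}
  \smax_q(v,d)\leq(1+6q^{-d})P_m\qquad\text{for all even $d\geq4$}.
\end{equation}

\subsection{Even Packet Length}\label{ssec:v-even}

\begin{theorem}\label{thm:even}
  Let $v=2m$ and $2\leq d\leq v$ be even.
  \begin{enumerate}[(i)]
  \item\label{even:kleitman} We have
    \begin{equation*}
      \smax_q(v,d)\leq
      \sum_{\substack{0\leq k\leq v\\k\equiv m\bmod d}}P_k,
    \end{equation*}
    with equality if and only if $\smax_q(v,d;k)=P_k$ for every $k$
    occurring in the sum.
  \item\label{even:reduction} If $d\geq4$ then
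    $\smax_q(v,d)\leq(1+q^{-d})P_m$ and
    $\smax_q(v,d)\leq(1+10q^{-d})\smax_q(v,d;m)$.
  \end{enumerate}
\end{theorem}

For $d=2$ we have $P_k=\gauss{v}{k}$, and
Part~\eqref{even:kleitman} becomes the formula for $\smax_q(v,2)$ from
\cite{AA09}. For $d>v/2$ the sum consists of the single term $P_m$. A
further example is $\smax_q(8,4)\leq\gauss{8}{3}/[4]+2$, with equality
precisely when an $S_q(3,4,8)$ exists.

The proof rests on the next lemma. It combines the sphere packing
argument of Etzion and Vardy \cite{EV11}, which was made for odd $d$,
with the chain counting used for $d=2$. The link is that suitable
parts of the balls around the codewords form a code of minimum
distance at least $2$.

\begin{lemma}\label{lma:window}
  For $1\leq\delta\leq k\leq v/2$ we have
  \begin{equation*}
    \frac{M_k}{P_k}+\frac{M_{k-1}}{P_{k-1}}\leq1\qquad\text{and}\qquad
    M_k+2\sum_{k-d<l<k}M_l\leq P_k.
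  \end{equation*}
  The second inequality is strict if the sum over $l$ is nonzero.
\end{lemma}
\begin{proof}
  For $X\in\code$ let
  \begin{equation*}
    B(X)=\bigl\{Z;\ \sdist(X,Z)\leq\delta-1,\
    \sdist(X,Z)\equiv\delta-1\bmod2\bigr\}.
  \end{equation*}
  These sets are mutually disjoint, and their union $B$ contains no
  two subspaces at distance $1$. For members of the same $B(X)$ this
  holds by parity, and otherwise by the triangle inequality. Let
  $\theta_s$ be the density of $B$ in $\subspaces{V}{s}$ and put
  $t=k-\delta+1$. Averaging over the incident pairs in the layers
  $t-1$ and $t$ gives
  \begin{equation}\label{eq:theta}
    \theta_t+\theta_{t-1}\leq1.
  \end{equation}

  Suppose $\dim(X)=k-2b$ with $0\leq b<\delta$. A $t$-dimensional
  subspace $Z$ belongs to $B(X)$ if and only if
  $\dim(X\cap Z)\geq t-b$. Denote the number of such $Z$ by $\beta_b$,
  so that $\beta_0=\gauss{k}{t}$. We claim that $\beta_b>2\beta_0$ for
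  $b\geq1$. If $b\geq t$ then $\beta_b=\gauss{v}{t}=P_k\beta_0$, and
  $P_k>2$. If $1\leq b<t$, we count the subspaces with
  $\dim(X\cap Z)=t-b$ and use \eqref{eq:gauss} to get
  \begin{equation*}
    \beta_b\geq q^{b(\delta-1-b)}\gauss{k-2b}{t-b}\gauss{v-k+2b}{b}
    \geq q^{t(\delta-1)+b(v-2k+\delta-1+b)}>\frac{q^\delta}{4}\beta_0.
  \end{equation*}
  This suffices for $\delta\geq3$. For $\delta=2$ we have $b=1$ and
  $\beta_1=[v-k+2]>2[k]=2\beta_0$, so the claim is proved.

  Summing over the codewords and dividing by $\beta_0$ gives the first
  of the inequalities
  \begin{equation}\label{eq:balls}
    P_k\theta_t\geq M_k+2\sum_{b=1}^{\delta-1}M_{k-2b},\qquad
    P_{k-1}\theta_{t-1}\geq\sum_{b=0}^{\delta-1}M_{k-1-2b},
  \end{equation}
  and it is strict if its sum over $b$ is nonzero. For $k>\delta$ the
  second inequality follows from the first with $k-1$ in place of $k$.
  For $k=\delta$ it holds because $B(X)$ contains $\{0\}$ whenever
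  $\dim(X)=\delta-1-2b$. All assertions now follow from
  \eqref{eq:theta}, \eqref{eq:balls} and $P_k>2P_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
  \eqref{even:kleitman} Apply the second inequality of
  Lemma~\ref{lma:window} with $k=m$ to $\code$ and to its dual, and
  take the average. The result is
  \begin{equation*}
    \sum_{m-d<l<m+d}M_l\leq P_m.
  \end{equation*}
  For $k=m-d,m-2d,\dots$ we have $\sum_{k-d<l\leq k}M_l\leq P_k$. This
  follows from the lemma if $k\geq\delta$, and is clear if
  $0\leq k<\delta$. Adding these inequalities and their duals proves
  the bound. In the case of equality, the last statement of the lemma
  forces $M_k=P_k$ for all $k\equiv m\bmod d$ with
  $\delta\leq k\leq v-\delta$, while $\smax_q(v,d;k)=1=P_k$ for the
  other $k$. Conversely, codes in layers at least $d$ apart can be
  united without violating the distance condition.

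  \eqref{even:reduction} Put $A=\smax_q(v,d;m)$. For $d=v$ we have
  $\smax_q(v,d)=A$ by \cite[Th.~3.1]{HKK16}, so assume
  $\delta\leq m-1$. The first inequality of Lemma~\ref{lma:window},
  its dual and Lemma~\ref{lma:layer}\eqref{layer:ratio} give
  $M_{m\pm1}\leq q^{-\delta}(P_m-M_m)$. By
  Lemma~\ref{lma:layer}\eqref{layer:tail} at most
  $\frac{32}{15}q^{-\delta-2}P_{m-1}\leq q^{-d}P_m$ codewords lie
  outside the three central layers. Since $M_m\leq A$ and
  $2q^{-\delta}<1$, we arrive at
  \begin{equation*}
    \#\code\leq A+2q^{-\delta}(P_m-A)+q^{-d}P_m.
  \end{equation*}
  Both assertions follow, because
  $A\leq P_m\leq(1+4q^{-\delta})A\leq2A$.
\end{proof}

\subsection{Odd Packet Length}\label{ssec:v-odd}

For $v=2m+1$ the layer $m+2$ causes an additional difficulty. A
codeword of this dimension does not prevent any particular
$(m-\delta+1)$-dimensional subspace from being covered by $\code_m$,
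so counting points in balls is not enough. We use signed weights
instead. In effect this is an explicit certificate, valid for all
parameters, of the kind that the semidefinite programs in
\cite{BPV13,HI20} find numerically.

\begin{theorem}\label{thm:odd}
  If $v=2m+1$ and $d$ is even with $4\leq d<v$, then
  \begin{equation*}
    \smax_q(v,d)\leq\bigl(1+q^{-d}+20q^{-d-2}\bigr)P_m.
  \end{equation*}
\end{theorem}
\begin{proof}
  For $d=v-1$ we have $\smax_q(v,d)=\smax_q(v,d;m)$ by
  \cite[Th.~3.2]{HKK16}, so assume $\delta\leq m-1$. Put
  \begin{equation*}
    t=m-\delta+1,\qquad n=v-t=m+\delta,\qquad
    \gamma=P_{m-1}/P_m<q^{-\delta-1}.
  \end{equation*}
  By duality and Theorem~\ref{thm:obstruction}\eqref{obs:middle} we
  may assume $M_{m+1}\leq P_m/2$.

  On $\fun_m$ both $D^{\delta-1}$ and $U^\delta$ annihilate exactly
  the components with $l>t$, and $D^{\delta-1}$ maps onto $\fun_t$.
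  Hence there is a unique linear map $R\colon\fun_t\to\fun_n$ with
  $RD^{\delta-1}=U^\delta$ on $\fun_m$. It fixes the constants, so its
  adjoint $R^*$ preserves mean values. Since $\mu_s=\mu_{2m-s}$, the
  map $R$ takes $\fun_{t,l}$ onto $\fun_{n,l}$ and multiplies squared
  norms there by $\mu_m(l)$. Thus $RR^*$ acts on $\fun_{n,l}$ as
  $\mu_m(l)$. By \eqref{eq:mu}, $1-\mu_m(l)$ is a constant multiple of
  $1-\mu_n(l)$, and $\mu_n(t)=0$. It follows that
  \begin{equation}\label{eq:RR}
    RR^*=\alpha I+(1-\alpha)DU\quad\text{on $\fun_n$},\qquad
    \alpha=\mu_m(t)=\frac{q^t[\delta]^2}{[m+1]^2}.
  \end{equation}

  Let $\chi_k$ be the characteristic function of $\code_k$, scaled to
  mean value $M_k/P_m$, and define
  \begin{align*}
    w&=D^{\delta-1}\chi_{m-1}\in\fun_{t-1},&
    x&=D^{\delta-1}\chi_m\in\fun_t,\\
    y&=U^{\delta-1}\chi_{m+1}\in\fun_n,&
    z&=U^{\delta-2}\chi_{m+2}\in\fun_n.
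  \end{align*}
  By the observation at the end of Section~\ref{ssec:harmonic}, each
  of these functions, and also $Uz$, is constant on its support. The
  constant is $1$ for $x$ and $y$, it is $\gamma$ for $w$ and $Uz$,
  and it is $\gauss{m}{t}/\gauss{m-1}{t}=[m]/[\delta-1]$ for $z$. In
  particular $\norm{w}$, $\norm{Uz}$ and $\overline{z}$ are at most
  $\gamma$.

  The functions $Rx=U^\delta\chi_m$, $y$ and $z$ have mutually
  disjoint supports, and so have $x$ and $Uw$. Indeed, a common point
  of two of these supports would give two codewords at distance at
  most $2\delta-1$. Therefore
  \begin{equation*}
    \psi=R^*y+R^*z+Uw\in\fun_t
  \end{equation*}
  is orthogonal to $x$. Expanding
  $0\leq\norm{1-x-\psi}^2=1-\overline{x}-2\overline{\psi}+\norm{\psi}^2$
  gives
  \begin{equation}\label{eq:four}
    \frac{M_{m-1}+M_m+M_{m+1}+M_{m+2}}{P_m}
    =\overline{x}+\overline{\psi}
    \leq1+\norm{\psi}^2-\overline{\psi}.
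  \end{equation}

  It remains to estimate $\norm{\psi}^2$. We have
  $\overline{y}\leq1/2$ and $\mu_m(l)\leq1/2$ for $l\geq1$. Further,
  $q^t[\delta]\leq[m+1]$ and $q[m]\leq[m+1]$ imply
  \begin{equation*}
    \alpha\,\frac{[m]}{[\delta-1]}\leq\frac{[\delta]}{q[\delta-1]}
    \leq1+q^{1-\delta}.
  \end{equation*}
  Using \eqref{eq:RR} for the second line, the three squares satisfy
  \begin{align*}
    \norm{R^*y}^2&\leq\overline{y}^2
      +\tfrac12\bigl(\overline{y}-\overline{y}^2\bigr)
      \leq\tfrac34\overline{y},\\
    \norm{R^*z}^2&=\alpha\norm{z}^2+(1-\alpha)\norm{Uz}^2
      \leq\overline{z}+q^{1-\delta}\gamma+\gamma^2,\\
    \norm{Uw}^2&\leq\norm{w}^2\leq\overline{w}.
  \end{align*}
  For the mixed terms note that $\langle y,z\rangle=0$, and that
  $\mu_{t-1}=\mu_n$ implies $\norm{DR^*z}\leq\norm{Uz}$. Hence
  \begin{align*}
    \langle R^*y,R^*z\rangle&=(1-\alpha)\langle Uy,Uz\rangle
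      \leq\gamma\sqrt{\overline{y}},\\
    \langle R^*y,Uw\rangle&\leq\norm{y}\norm{w}
      \leq\gamma\sqrt{\overline{y}},\\
    \langle R^*z,Uw\rangle&=\langle DR^*z,w\rangle\leq\gamma^2.
  \end{align*}
  Altogether
  \begin{equation*}
    \norm{\psi}^2-\overline{\psi}
    \leq-\tfrac14\overline{y}+4\gamma\sqrt{\overline{y}}
    +q^{1-\delta}\gamma+3\gamma^2
    \leq q^{1-\delta}\gamma+19\gamma^2
    \leq q^{-d}+19q^{-d-2}.
  \end{equation*}
  Finally, by Lemma~\ref{lma:layer}\eqref{layer:tail} and duality, at
  most $\frac{32}{15}q^{-\delta-3}P_{m-1}\leq q^{-d-2}P_m$ codewords
  lie outside the four layers in \eqref{eq:four}. This completes the
  proof.
\end{proof}

\begin{remark}
  For $(v,d)=(7,4)$ and $q\leq101$, the semidefinite programming bound
  of Heinlein and Ihringer \cite{HI20} exceeds $P_3$ by a polynomial
  in $q$ with leading term $q^4$. Theorem~\ref{thm:odd} has the same
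  leading term in this case, since $q^{-4}P_3=q^4+\mathrm{O}(q^2)$.
  For small individual parameter sets the numerical bounds can be
  stronger than ours.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA09} R.~Ahlswede and H.~Aydinian, On error control codes for
  random network coding, in \emph{Workshop on Network Coding, Theory
  and Applications (NetCod 2009)}, IEEE, 2009, 68--73.

\bibitem{BPV13} C.~Bachoc, A.~Passuello and F.~Vallentin, Bounds for
  projective codes from semidefinite programming, \emph{Adv. Math.
  Commun.}, \textbf{7} (2013), 127--145.

\bibitem{BE12} S.~R. Blackburn and T.~Etzion, The asymptotic behavior
  of Grassmannian codes, \emph{IEEE Trans. Inform. Theory},
  \textbf{58} (2012), 6605--6609.

\bibitem{BCN89} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier,
  \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{De76} P.~Delsarte, Association schemes and $t$-designs in
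  regular semilattices, \emph{J. Combin. Theory Ser.~A}, \textbf{20}
  (1976), 230--243.

\bibitem{ES09} T.~Etzion and N.~Silberstein, Error-correcting codes in
  projective spaces via rank-metric codes and Ferrers diagrams,
  \emph{IEEE Trans. Inform. Theory}, \textbf{55} (2009), 2909--2919.

\bibitem{ES13} T.~Etzion and N.~Silberstein, Codes and designs related
  to lifted MRD codes, \emph{IEEE Trans. Inform. Theory}, \textbf{59}
  (2013), 1004--1017.

\bibitem{EV11} T.~Etzion and A.~Vardy, Error-correcting codes in
  projective space, \emph{IEEE Trans. Inform. Theory}, \textbf{57}
  (2011), 1165--1173.

\bibitem{GY10} M.~Gadouleau and Z.~Yan, Packing and covering
  properties of subspace codes for error control in random linear
  network coding, \emph{IEEE Trans. Inform. Theory}, \textbf{56}
  (2010), 2097--2108.

\bibitem{Ha95} W.~H. Haemers, Interlacing eigenvalues and graphs,
  \emph{Linear Algebra Appl.}, \textbf{226--228} (1995), 593--616.

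\bibitem{HI20} D.~Heinlein and F.~Ihringer, New and updated
  semidefinite programming bounds for subspace codes, \emph{Adv. Math.
  Commun.}, \textbf{14} (2020), 613--630.

\bibitem{HK17} D.~Heinlein and S.~Kurz, Asymptotic bounds for the
  sizes of constant dimension codes and an improved lower bound,
  arXiv:1705.03835, 2017.

\bibitem{HKK16} T.~Honold, M.~Kiermaier and S.~Kurz, Constructions and
  bounds for mixed-dimension subspace codes, \emph{Adv. Math.
  Commun.}, \textbf{10} (2016), 649--682.

\bibitem{HKK19} T.~Honold, M.~Kiermaier and S.~Kurz, Johnson type
  bounds for mixed dimension subspace codes, \emph{Electron. J.
  Combin.}, \textbf{26} (2019), Paper~3.39.

\bibitem{Kl75} D.~J. Kleitman, On an extremal property of antichains
  in partial orders. The LYM property and some of its implications and
  applications, in \emph{Combinatorics} (eds. M.~Hall and J.~H. van
  Lint), Reidel, 1975, 277--290.

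\bibitem{KK08} R.~Koetter and F.~R. Kschischang, Coding for errors and
  erasures in random network coding, \emph{IEEE Trans. Inform.
  Theory}, \textbf{54} (2008), 3579--3591.

\bibitem{SKK08} D.~Silva, F.~R. Kschischang and R.~Koetter, A
  rank-metric approach to error control in random network coding,
  \emph{IEEE Trans. Inform. Theory}, \textbf{54} (2008), 3951--3967.

\end{thebibliography}

\end{document}
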